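\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
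\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uD}{\underline{D}}

\title{The Dirac Spectrum and the Irreducible Modules\\ of the Dunkl Angular Momentum Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analogue of Vogan's conjecture proved by Calvert and De Martino reads the central character of a module for the Dunkl angular momentum algebra off its Dirac cohomology, when the latter is non-zero. We determine which values of the Casimir actually occur on finite-dimensional modules, for every real reflection group in dimension $n\geq3$ and every parameter function. Every irreducible finite-dimensional module is a subquotient of a member of one of three explicit families, and a Dirac index argument shows that every irreducible unitary module is finite-dimensional. For $n\geq 4$ and regular parameters we list the irreducible finite-dimensional modules without repetition, compute all their Dirac cohomologies and determine the unitary dual.
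\end{abstract}

\section{Introduction}

The angular momentum operators of an $n$-dimensional Euclidean space $E$ generate a quotient of the enveloping algebra of $\mathfrak{so}(n)$. For $n\geq4$, the irreducible finite-dimensional modules of this quotient are the spaces of spherical harmonics. Given a finite reflection group $W\subset\mathsf{O}(E)$ and a parameter function $c$, one may replace partial derivatives by Dunkl operators. The deformed angular momenta and $W$ then generate a subalgebra $\sA$ of the rational Cherednik algebra $\sH$, the Dunkl angular momentum algebra. One would like to know whether harmonic polynomials still account for its representations.

Feigin and Hakobyan \cite{FH} found the defining relations of $\sA$. Ciubotaru and De Martino \cite{CiD} identified $\sA$ with the centralizer of an $\mathfrak{sl}(2)$-triple, and obtained irreducible $\sA$-modules from the Dunkl harmonics in unitary standard modules. Calvert and De Martino \cite{CD} attached a Dirac operator $\fD_C$ to each admissible central element $C$ of the group algebra of the Pin cover $\tilde W$. Their main result \cite[Theorems~5.4 and~5.12]{CD} says that, if $\tilde\tau$ occurs in the Dirac cohomology $H(X,C)$ of a module with a central character, then the Casimir $\Omega$ acts by $\tilde\tau(C)^2-1$. They also prove a non-vanishing result for $W=S_n$. As $C$ may be rescaled, this does not tell us which central characters occur, and they point out that the representation theory of $\sA$ is unknown \cite[Remark~5.10]{CD}. The ring theory of $\sA$ has since been developed by Bellamy, Feigin and Hird \cite{BFH}. For the related total angular momentum algebra there is a parallel Dirac theory \cite{CDO}, and finite-dimensional modules have been studied for certain groups in dimensions three and four \cite{DLOV,DLO}. Closest in spirit to our approach is Thompson's thesis \cite{Th}, which relates $\sA$ to a sheaf of Cherednik algebras on a quadric and, for $n=3$, to a symplectic reflection algebra of rank two. We know of no earlier result that accounts for all finite-dimensional, or all unitary, irreducible modules for general~$W$.

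In this paper we prove such results for all $W$, all $c$ and $n\geq3$. First, every irreducible unitary $\sA$-module is finite-dimensional (see Theorem~\ref{t:unitary}). Second, every irreducible finite-dimensional module is a subquotient of a standard $\sH$-module, or lies in one of two explicit spaces of formal solutions at an isotropic point (see Theorem~\ref{t:class}). The latter exist exactly when a parabolic subgroup with fixed space of dimension two, respectively three, has a Cherednik algebra with a non-zero finite-dimensional module. This gives the exact set of eigenvalues of $\Omega$, with no hypothesis on Dirac cohomology (see Theorem~\ref{t:Vogan}). When there are no such subgroups, it consists of the numbers
\[
\big(m+\tfrac{n-2}{2}+N_c(\tau)\big)^2-1,\qquad m\in\Z_{\geq0},\quad \tau\in\operatorname{Irr}W,
\]
where $N_c(\tau)$ is the scalar by which $\sum_{\alpha>0}c_\alpha s_\alpha$ acts on $\tau$. Third, if $n\geq4$ and $c$ is regular, the pairs $(\tau,m)$ parametrize the irreducible finite-dimensional modules bijectively (see Theorem~\ref{t:regular}). In that case we compute $H(X,C)$ for all such $X$ and all $C$ (see Theorem~\ref{t:cohomology}), and decide unitarity by a recursion in the character ring of $W$ (see Theorem~\ref{t:dual}). At non-regular parameters we do not find all composition factors of the three families, nor decide which of them are unitary.

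Several of our tools are adapted from elsewhere. For $c=0$ the algebra of Section~\ref{s:cone} is the familiar algebra of differential operators on the isotropic cone, with its Fourier transform \cite{BT,KM}, and the intertwiners $\Delta^\nu$ are the conformally invariant powers of the Laplacian \cite{GJMS}. The trace computation in Section~\ref{s:unitary} follows the proof of Gabber's integrability theorem \cite{Ga}, in the matrix form due to Knop. The extension from the cone to the ambient space in Section~\ref{s:class} is modelled on Kashiwara's lemma and on Grothendieck's Lefschetz theorems \cite{SGA}.

The paper is arranged as follows. Section~\ref{s:prelim} fixes notation and collects the results we quote. Section~\ref{s:cone} introduces the cone algebra, which links $\sA$-modules with different central characters. Section~\ref{s:unitary} treats unitary modules and Section~\ref{s:class} finite-dimensional ones. Section~\ref{s:Vogan} contains the results on central characters and Dirac cohomology. The last section describes the unitary dual and gives examples.

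\section{Preliminaries}\label{s:prelim}

Let $W\subset\mathsf{O}(E)$ be a finite reflection group, possibly with non-zero fixed vectors, and assume $n=\dim E\geq3$. Let $\fh=E_\C$, with the bilinear form $u\cdot v$. Choose positive roots $\alpha$, with $\langle\alpha,\alpha^\vee\rangle=2$, and a $W$-invariant complex-valued function $c$ on the roots. Fix an orthonormal basis $y_1,\dots,y_n$ of $E$, with dual basis $x_1,\dots,x_n$, and put $\cR=\C[x_1,\dots,x_n]$.

\subsection{The angular momentum algebra and its Dirac elements}

The rational Cherednik algebra $\sH=\sH(\fh,W,c)$ is the quotient of $T(\fh^*\oplus\fh)\rtimes W$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
\[
[y_i,x_j]=S_{ij}:=\delta_{ij}+\sum_{\alpha>0}c_\alpha\langle\alpha,y_i\rangle\langle x_j,\alpha^\vee\rangle s_\alpha=S_{ji}.
\]
Filtering by total degree in $x$ and $y$, or by degree in $y$, gives $\gr\sH=\C[x,y]\rtimes W$ \cite{EG}. Put
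\[
Z=\sum_{\alpha>0}c_\alpha s_\alpha,\qquad \phi=Z+\tfrac{n-2}{2},\qquad q=\bx^2,\qquad\Delta=\by^2,\qquad h=\bx\cdot\by+\phi .
\]
We write $\phi(\tau)$ for the scalar by which $\phi$ acts on $\tau\in\operatorname{Irr}W$. We have $\by\cdot\bx=h+\phi+2$ and
\begin{equation}\label{e:sl2}
[h,x_i]=x_i,\quad [h,y_i]=-y_i,\quad[\Delta,x_i]=2y_i,\quad[y_i,q]=2x_i,\quad[\Delta,q]=4(h+1).
\end{equation}
Thus $q$, $h+1$ and $\Delta$ span a copy of $\mathfrak{sl}(2)$, with Casimir $\Omega=h^2-1-q\Delta$.

The \emph{angular momentum algebra} $\sA$ is generated by $W$ and the elements $M_{ij}=x_iy_j-x_jy_i$. It is the centralizer of this $\mathfrak{sl}(2)$ in $\sH$ \cite{CiD}. In any orthonormal basis of $E$ we have (see \cite{FH} and \cite[Section~2]{CD})
\begin{gather}
[M_{ij},M_{kl}]=M_{il}S_{jk}+M_{jk}S_{il}-M_{ik}S_{jl}-M_{jl}S_{ik},\label{e:comm}\\
M_{ij}M_{kl}+M_{jk}M_{il}+M_{ki}M_{jl}=M_{ij}S_{kl}+M_{jk}S_{il}+M_{ki}S_{jl},\label{e:cross}\\
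\Omega+1=\phi^2-\textstyle\sum_{i<j}M_{ij}^2.\label{e:cas}
\end{gather}

Let $S$ be an irreducible module for the Clifford algebra with relations $e_ie_j+e_je_i=2\delta_{ij}$. Put $\ux=\sum x_i\otimes e_i$ and $\uD=\sum y_i\otimes e_i$, so that $\ux^2=q$, $\uD^2=\Delta$ and $\ux\,\uD+\uD\,\ux=2(h+1)$. The Dirac element of \cite[Corollary~3.6]{CD} is
\begin{equation}\label{e:dirac}
\fD_0=\sum_{i<j}M_{ij}\otimes e_ie_j-\phi=\ux\,\uD-h,\qquad\text{and}\qquad\fD_0^2=\Omega+1 .
\end{equation}
For an $\sA$-module $X$, it commutes with the diagonal action $\rho$ of the Pin cover $\tilde W$ on $X\otimes S$. For any central $C\in\C\tilde W$ put $\fD_C=\fD_0+\rho(C)$ and
\[
H(X,C)=\ker\fD_C/(\ker\fD_C\cap\im\fD_C).
\]
When $-1\in W$, the group used in \cite{CD} has an extra central factor of order two. It acts by a scalar if $X$ is irreducible, so we omit it.

\begin{Definition}
An $\sA$-module \emph{has parameter} $\nu\in\C$ if $\Omega+1$ acts on it by $\nu^2$. The \emph{Dirac spectrum} $\Sp(W,c)$ is the set of all parameters of irreducible finite-dimensional $\sA$-modules. For real $c$, a module is \emph{unitary} if it has a positive definite Hermitian form for which $W$ is unitary and the $M_{ij}$ are skew-adjoint.
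\end{Definition}

Since $\sA$ has countable dimension, every irreducible module has a parameter, unique up to sign.

\subsection{Category $\cO$ and completions}

A \emph{weight module} is a module $L$ on which $h$ is diagonalizable, and $L_\nu$ always denotes the $\nu$-eigenspace of $h$. We put $\overline L=L/qL$, and write $\Dim L$ for the dimension of the support of an $\cR$-module $L$.

The standard module $M_c(\tau)=\cR\otimes\tau$ and its irreducible quotient $L_c(\tau)$ are weight modules, in which degree $m$ has weight $m+\phi(\tau)$. The $L_c(\tau)$ are the irreducible objects of category $\cO$. We call $c$ \emph{regular} if $M_c(\tau)=L_c(\tau)$ for all $\tau$. Weight spaces of $L_c(\tau)$ carry non-degenerate bilinear forms for which $x_i$ is adjoint to $y_i$. If $L_c(\tau)$ is infinite-dimensional, then $q$ is injective on it, and hence $\Delta$ is surjective. Indeed, the $q$-torsion is a submodule. If it were everything, $L_c(\tau)$ would be locally finite for $\mathfrak{sl}(2)$ with weights bounded below, and so finite-dimensional.

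For $p\in\fh$ let $W_p$ be its stabilizer and $U_p=\fh^{W_p}$. Subspaces of this form are called \emph{flats}. They are complexifications of real subspaces, hence non-degenerate. The flat $U_p$ is \emph{cuspidal} if $\sH_p:=\sH(U_p^\perp,W_p,c)$ has a non-zero finite-dimensional module. In particular, $\fh$ is always cuspidal.

\begin{Theorem}[{\cite[Sections 2.3, 2.4, 3.3, 3.5 and 3.8]{BE}}]\label{t:BE}
Let $p\in\fh$ and $U=U_p$. There is an equivalence $F\mapsto\hat I_p(F)$ from category $\cO$ of $\sH_p$ to the category of those modules over the completion of $\sH$ at $Wp$ that are finitely generated over the completion of $\cR$. The component of $\hat I_p(F)$ at $p$ is the completion of $F\otimes\C[U]$. The flat $U$ is cuspidal if and only if $WU$ is the support of some $L_c(\tau)$.
\end{Theorem}

If $F$ is finite-dimensional, $\hat I_p(F)$ consists of the formal power series on $U$ at $p$ with values in $\tilde F=\operatorname{Ind}_{W_p}^WF$. The formulas of \cite[Section~3.3]{BE} show that $\sH$ acts by matrix differential operators, with
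\begin{equation}\label{e:local}
q=q_U+q',\qquad h=\mathrm{Eu}_U+(\text{order }0),\qquad\Delta=\Delta_U+(\text{order}\leq1).
\end{equation}
Here $q_U$, $\mathrm{Eu}_U$ and $\Delta_U$ are the quadratic form, the Euler field and the ordinary Laplacian of $U$, and $q'$ is a constant nilpotent matrix.

\section{The cone algebra}\label{s:cone}

Let $\sP=\sH/q\sH$. The elements $a\in\sH$ with $aq\in q\sH$ form a subalgebra in which $q\sH$ is a two-sided ideal. By \eqref{e:sl2} this subalgebra contains $\sA$, $h$, the $x_i$ and the elements
\[
z_i=2hy_i-x_i\Delta .
\]

\begin{Definition}
The \emph{cone algebra} $\sB\subset\sP$ is the algebra generated by the classes of $\sA$, $h$, the $x_i$ and the $z_i$. We grade $\sB=\bigoplus\sB_k$ and $\sP=\bigoplus\sP_k$ by $\ad h$.
\end{Definition}

The algebra $\sB$ acts on $\overline L=\sP\otimes_{\sH}L$ for every $\sH$-module $L$.

\begin{Lemma}\label{l:B}
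In $\sB$ we have
\begin{equation}\label{e:Brel}
h^2=\Omega+1,\qquad x_iz_j-x_jz_i=2(h-1)M_{ij},\qquad\textstyle\sum_ix_iz_i=2(h-1)(h-\phi).
\end{equation}
The algebra $\sB_0$ is a free $\sA$-module with basis $1,h$. Furthermore,
\[
\textstyle\sB_1=\sum x_i\sB_0=\sum\sB_0x_i,\qquad \sB_{-1}=\sum z_i\sB_0=\sum\sB_0z_i,\qquad \sB_{\pm k}=(\sB_{\pm1})^k\quad(k\geq1).
\]
\end{Lemma}

\begin{proof}
The relations follow from the formula for $\Omega$ and from $x_iz_j=2(h-1)x_iy_j-x_ix_j\Delta$. Since $[M_{ij},x_k]=x_iS_{jk}-x_jS_{ik}$, we have $\sum\sA x_i=\sum x_i\sA$. Applying $\ad\Delta$ to an identity $\sum a_ix_i=\sum x_ib_i$ with $a_i,b_i\in\sA$ gives the same identity for the $y_i$, and hence for the $z_i$.

The elements $N_{ij}=x_iy_j-y_ix_j$ and $N'_{ij}=x_i\phi y_j-y_i\phi x_j$ commute with $q$ and $\Delta$, so they lie in $\sA$. Expanding
\[
\textstyle\sum_kN_{ik}N_{kj}=x_i(h+\phi+2)y_j-x_i\Delta x_j-y_iqy_j+y_i(h-\phi)x_j
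\]
modulo $q\sH$ gives the first of the identities
\[
\textstyle x_iz_j=\sum_kN_{ik}N_{kj}+(h+1)N_{ij}-N'_{ij},\qquad z_jx_i=x_iz_j+2M_{ij}+2hS_{ij};
\]
the second follows from \eqref{e:sl2}. So $x_iz_j$ and $z_jx_i$ lie in $\sA+\sA h$. This proves that $\sB_0=\sA+\sA h$, and the assertions about $\sB_{\pm k}$.

Suppose that $a+a'h\in q\sH$ with $a,a'\in\sA$ not both zero. The top symbol for the total degree gives a relation $a_0+a_0'\,(\bx\cdot\by)\in(q)$ in $\C[x,y]$. Here $a_0,a_0'$ are not both zero and are $SL(2)$-invariant, hence functions of $\bx\wedge\by$. Evaluate at $(u,v)$ and at $(v,-u)$, where $u,v$ are isotropic and $u\cdot v\neq0$. We find that $a_0$ and $a_0'$ vanish at $u\wedge v$. Such bivectors are dense among the decomposable ones, which is a contradiction.
\end{proof}

\begin{Lemma}\label{l:GJMS}
Let $L$ be a weight $\sH$-module and $\nu\in\Z_{>0}$. Then $\Delta^\nu$ induces an $\sA$-linear map $\overline L_\nu\to\overline L_{-\nu}$. For $v\in L_\nu$ we have
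\begin{equation}\label{e:inter}
z_i\Delta^\nu v=-\Delta^{\nu+1}x_iv,\qquad x_i\Delta^\nu v=-\Delta^{\nu-1}z_iv,
\end{equation}
and therefore $z_{i_1}\cdots z_{i_\nu}v=(-1)^\nu x_{i_1}\cdots x_{i_\nu}\Delta^\nu v$.
\end{Lemma}

\begin{proof}
Use $[\Delta^k,q]=4k\Delta^{k-1}(h-k+2)$ and $[\Delta^k,x_i]=2ky_i\Delta^{k-1}$.
\end{proof}

\begin{Proposition}
There is an involutive automorphism $\omega$ of $\sB$ that fixes $\sA$ pointwise and sends $h$, $x_i$, $z_i$ to $-h$, $-z_i$, $-x_i$.
\end{Proposition}

\begin{proof}
Let $r$ be an expression of degree $k$ in the generators whose value lies in $q\sH$, and let $r'$ be the value of the substituted expression. We must show that $r'\in q\sH$. Let $v$ be the class of $1$ in $L=\sH/\sH(h-\nu)$, where $\nu$ is a large integer. Lemma~\ref{l:GJMS} gives $r'\Delta^\nu v=\Delta^{\nu+k}rv\in qL$. So $r'$ lies in the kernel of right multiplication
\[
\Delta^\nu\colon\ \sP/\sP(h+\nu)\to\sP/\sP(h-\nu).
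\]
For $n\geq3$ the common zeros of $\bx^2$, $\bx\cdot\by$ and $\by^2$ have dimension $2n-3$, so these symbols form a regular sequence. The displayed map is therefore injective, because its associated graded map is. Hence the class of $r'$ in $\sP$ is right divisible by $h+\nu$ for all large $\nu$, and so by polynomials in $h$ of arbitrarily large degree. As $\bx\cdot\by$ is not a zero divisor on $\gr\sP$, this class is zero.
\end{proof}

\begin{Definition}
A \emph{chain} is an irreducible weight $\sB$-module $\bX$ with finite-dimensional weight spaces. Its \emph{reflection} $\bX^\omega$ is its twist by $\omega$.
\end{Definition}

\begin{Proposition}\label{p:chains}
Let $X$ be an irreducible finite-dimensional $\sA$-module with parameter $\nu$. There is a unique chain $\bX$ with $\bX_\nu\cong X$, and the chain attached to $(X,-\nu)$ is $\bX^\omega$. Every non-zero weight space of a chain is an irreducible $\sA$-module.
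\end{Proposition}

\begin{proof}
By Lemma~\ref{l:B}, letting $h$ act by $\nu$ makes $X$ a $\sB_0$-module, and $\sB\otimes_{\sB_0}X$ has finite-dimensional weight spaces. A submodule of it is proper exactly when its weight $\nu$ part is zero, so it has a unique irreducible quotient. Conversely, a non-zero $\sA$-submodule $Y$ of a weight space $\bX_\nu$ generates $\bX$, whence $\bX_\nu=\sB_0Y=Y$. The assertion about $\bX^\omega$ follows from uniqueness.
\end{proof}

The $\sB$-module $\overline{M_c(\tau)}$ is generated by its lowest weight space $\tau$, on which the $M_{ij}$ vanish. We denote its unique irreducible quotient by $\bL(\tau)$.

\begin{Lemma}\label{l:lowest}
A chain with lowest weight $\mu\neq1$ is isomorphic to some $\bL(\tau)$. Every finite-dimensional chain is some $\bL(\tau)$ or $\bL(\tau)^\omega$. The $\sB$-modules $\overline{L_c(\tau)}$ have finite length.
\end{Lemma}

\begin{proof}
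The $z_i$ kill a lowest weight space. If its weight is $\mu\neq1$, then \eqref{e:Brel} gives $M_{ij}=0$ and $\phi=\mu$ on it, and Proposition~\ref{p:chains} gives the first claim. A finite-dimensional chain and its reflection cannot both have lowest weight~$1$. Finally, every non-zero subquotient of $\overline{L_c(\tau)}$ has a weight in the finite set $\{1\}\cup\phi(\operatorname{Irr}W)$, which bounds the length.
\end{proof}

\section{The Dirac index and unitary modules}\label{s:unitary}

Let $X$ be a finitely generated, infinite-dimensional $\sA$-module with parameter $\nu$. We shall compute the asymptotic trace of $\phi$ on $X$ from the commutation relations, and bound it using $\fD_0$.

Let $\sA^k$ be the filtration of $\sA$ with $W$ in degree $0$ and the $M_{ij}$ in degree $1$. Put $X^k=\sA^kX^0$, where $X^0$ is a finite-dimensional $W$-stable generating subspace. Then $G=\gr X$ is a finitely generated module over $\cQ\rtimes W$, where $\cQ=\C[m_{ij}]$ is the ring of polynomial functions on $\wedge^2\fh$. By \eqref{e:cross} and \eqref{e:cas}, the points of its support are decomposable and span degenerate planes. They can thus be written
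\begin{equation}\label{e:support}
u\wedge v,\qquad u\cdot u=u\cdot v=0.
\end{equation}

Let $d\geq1$ be the dimension of the support. Choose a homogeneous system of parameters $t_1,\dots,t_d\in\cQ^W$ for $G$, and let $K=\C(t_1,\dots,t_d)$. Then
\[
G_K:=K\otimes_{\C[t]}G=\bigoplus_\fp G_\fp
\]
is finite-dimensional over $K$, where $\fp$ runs over the primes of the $d$-dimensional components $\cV(\fp)$ of the support. The algebra $\cQ\rtimes W$ acts $K$-linearly. We let the local ring $\cQ_\fp$ act by zero on the other summands, and write $1_\fp$ for its identity. The intersection $\mathfrak n$ of the primes $\fp$ is $W$-stable, so $G^{(l)}=\mathfrak n^lG_K$ is a finite filtration stable under $\cQ\rtimes W$. Elements of $\fp\cQ_\fp$ map $G^{(l)}$ into $G^{(l+1)}$.

\begin{Lemma}\label{l:gabber}
Let $a,b$ be linear combinations of the $M_{ij}$ whose symbols $\bar a,\bar b$ lie in $\fp$, and let $\kappa$ be the class of $[a,b]$ in $\sA^1/\sA^0$. Then $\Tr_K(g\kappa)=0$ on $G_K$ for every $g\in\cQ_\fp$.
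\end{Lemma}

\begin{proof}
Consider $\sA'=\bigoplus\sA^k/\sA^{k-2}$ and its module $X'=\bigoplus X^k/X^{k-2}$. The class $\epsilon$ of $1$ in degree one is central, $\epsilon^2=0$, and $0\to G\xrightarrow{\epsilon}X'\to G\to0$ is exact. Placing $a,b$ in degree one, we have $[a,b]=\epsilon\kappa$. The ring $\C[t]$ is central in $\sA'/\epsilon\sA'$, so any lift $\sigma\in\sA'$ of a non-zero element of $\C[t]$ satisfies $(\ad\sigma)^2=0$. These lifts therefore form a denominator set. We invert them, which replaces $G$ by $G_K$ in the exact sequence.

Choose a $K$-basis $(v_r)$ of $G_K$ adapted to both the direct sum and the filtration, with lifts $\tilde v_r$. Lift the matrices of $\bar a$ and $\bar b$ entry by entry to matrices $A$ and $B$, lifting zero to zero. Define $K$-linear endomorphisms $a_1,b_1$ of $G_K$ by
\[
\textstyle a\tilde v_r=\sum_sA_{rs}\tilde v_s+\epsilon a_1v_r,\qquad b\tilde v_r=\sum_sB_{rs}\tilde v_s+\epsilon b_1v_r .
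\]
Put $\kappa'=\kappa-[a_1,\bar b]-[\bar a,b_1]$. Computing $[a,b]\tilde v_r$ gives
\[
\textstyle\epsilon\kappa'v_r=\sum_s\big([a,B_{rs}]-[b,A_{rs}]+(BA-AB)_{rs}\big)\tilde v_s .
\]
Each coefficient on the right vanishes modulo $\epsilon$, so it is $\epsilon$ times an element of $K\otimes_{\C[t]}\gr\sA$. If $v_r\in G_\fp\cap G^{(l)}$, the coefficient is zero unless $v_s\in G^{(l+1)}$. Thus $\kappa'$ maps $G_\fp\cap G^{(l)}$ into $G^{(l+1)}$, and $\kappa'g$ is nilpotent. Since $g$ commutes with $\bar a$ and $\bar b$, we get $\Tr_K(g\kappa)=\Tr_K(g\kappa')=0$.
\end{proof}

Let $U(\fp)$ be the intersection of the hyperplanes $\ker\alpha$ for which $\cV(\fp)\subset\wedge^2\ker\alpha$. It is the complexification of a real subspace, and $\cV(\fp)\subset\wedge^2U(\fp)$.

\begin{Lemma}\label{l:trace}
On $G_K$ we have $\Tr_K\phi=\frac12\sum_\fp(\dim U(\fp)-2)\dim_KG_\fp$.
\end{Lemma}

\begin{proof}
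Fix $\fp$ and choose the orthonormal basis adapted to $U=U(\fp)$. As $\cV(\fp)\neq\{0\}$, there are $y_i,y_l\in U$ with $m_{il}\notin\fp$. For $y_j\in U^\perp$ the symbols $m_{ij}$ and $m_{jl}$ lie in $\fp$, and \eqref{e:comm} reads
\[
[M_{ij},M_{jl}]=M_{il}S_{jj}-M_{ij}S_{jl}-M_{jl}S_{ij}.
\]
Apply Lemma~\ref{l:gabber} with $g=m_{il}^{-1}1_\fp$. The last two terms give nilpotent operators, so $\Tr_K(1_\fp S_{jj})=0$.

If $U\not\subset\ker\alpha$, then $\cV(\fp)$ is not contained in the fixed space $\wedge^2\ker\alpha$ of $s_\alpha$. So some linear $m\notin\fp$ satisfies $s_\alpha(m)=-m$. On $G_\fp$ the operator $1_\fp s_\alpha1_\fp$ anticommutes with the invertible operator $m$, whence $\Tr_K(1_\fp s_\alpha)=0$. If $U\subset\ker\alpha$, the sum of $\langle\alpha,y_j\rangle\langle x_j,\alpha^\vee\rangle$ over $y_j\in U^\perp$ equals $2$. Summing $\Tr_K(1_\fp S_{jj})=0$ over $y_j\in U^\perp$ therefore gives
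\[
(n-\dim U)\dim_KG_\fp+2\Tr_K(1_\fp Z)=0 .
\]
Now use $\phi=Z+\frac{n-2}{2}$ and sum over $\fp$.
\end{proof}

Call an $\sA$-module \emph{bounded} if it has an inner product for which every element of $\sA$ acts by a bounded operator. Neither completeness nor invariance is required.

\begin{Proposition}\label{p:gap}
If $X$ is finitely generated, infinite-dimensional and bounded, with parameter $\nu$, then $|\nu|\geq2$.
\end{Proposition}

\begin{proof}
There is $\gamma>0$ such that, for every finitely generated graded $\C[t]$-module of rank $r$, the part of degree at most $k$ has dimension $\gamma rk^d+o(k^d)$. Let $N=\dim_KG_K$, and let $r$ be the $K$-rank of $\delta=\sum_{i<j}m_{ij}\otimes e_ie_j$ on $G_K\otimes S$.

Let $T_k$ be the trace of the orthogonal compression of $\fD_0$ to $V_k=X^k\otimes S$. The $e_ie_j$ are traceless for $i\neq j$. Counting dimensions in each $W$-isotypic part of $G$, we get
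\[
T_k=-\dim S\cdot\Tr(\phi|X^k)=-\gamma\dim S\cdot\Tr_K(\phi)\,k^d+o(k^d).
\]
On the other hand, $V_k'=V_{k-1}+\fD_0V_{k-1}$ is stable under $\fD_0$ by \eqref{e:dirac}, and has codimension $o(k^d)$ in $V_k$. As $\fD_0$ is bounded, $T_k=\Tr(\fD_0|V_k')+o(k^d)$. The $(\pm\nu)$-eigenspace in $V_k'$ contains $(\fD_0\pm\nu)V_{k-1}$, whose associated graded space contains the image of $\delta$ in degrees at most $k$. So both eigenspaces have dimension at least $\gamma rk^d+o(k^d)$. The trace on $V'_k$ is $\nu$ times the difference of their dimensions. Hence
\begin{equation}\label{e:index}
\dim S\cdot|\Tr_K\phi|\leq|\nu|\,(N\dim S-2r).
\end{equation}

Write $N=N'+N''$, where $N''$ is the sum of $\dim_KG_\fp$ over the components consisting of totally isotropic planes. At a non-zero point \eqref{e:support}, $\delta$ is Clifford multiplication by $uv$. Its rank is $\frac12\dim S$ if $v\cdot v\neq0$, and $\frac14\dim S$ otherwise. Passing to composition series of the $\cQ_\fp$-modules $G_\fp$ can only lower the rank, so $r\geq(\frac12N'+\frac14N'')\dim S$.

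A non-degenerate space containing a degenerate plane has dimension at least three, and at least four if the plane is totally isotropic. So Lemma~\ref{l:trace} and \eqref{e:index} give
\[
\tfrac12N'+N''\leq\Tr_K\phi\leq\tfrac12|\nu|N'' .
\]
Since $N>0$, this forces $N''>0$ and $|\nu|\geq2$.
\end{proof}

\begin{Theorem}\label{t:unitary}
A finitely generated bounded $\sA$-module with a real parameter is finite-dimensional. In particular, for every $W$ and every real $c$, all irreducible unitary $\sA$-modules are finite-dimensional.
\end{Theorem}

\begin{proof}
Let $X$ be a counterexample, with parameter $\nu\geq0$. By Proposition~\ref{p:gap}, $\nu\geq2$. We construct a counterexample with parameter $\nu-1$; repeating the construction then contradicts that proposition.

Let $h$ act on $X$ by $\nu$, and let $X^-$ be the image of
\[
\sB_{-1}\otimes_{\sB_0}X\to X^{\oplus n},\qquad u\mapsto(x_1u,\dots,x_nu).
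\]
For $a\in\sA$ we can write $x_ia=\sum_ja_{ij}x_j$ with $a_{ij}\in\sA$. So the kernel is an $\sA$-submodule, and $a$ acts on $X^-$ by the bounded matrix $(a_{ij})$. By Lemma~\ref{l:B}, $X^-$ is finitely generated and has parameter $\nu-1$. If it were finite-dimensional, each $x_iz_j$ would have finite rank on $X$, and by \eqref{e:Brel} so would each $M_{ij}$. Then $X=X^0+\sum M_{ij}X$ would be finite-dimensional. This proves the first claim.

If $X$ is irreducible and unitary, \eqref{e:cas} gives $\sum_{i<j}\|M_{ij}v\|^2+\|\phi v\|^2=\nu^2\|v\|^2$. So $\nu$ is real and $X$ is bounded.
\end{proof}

\section{Finite-dimensional modules}\label{s:class}

\subsection{Localization and coinduction}

The weights of the $\sB$-modules $\bY$ below lie in one coset of $\Z$, so that $\bY$ is a graded $\cR$-module. For homogeneous $f\in\cR^W$ the derivation $\ad f$ is locally nilpotent. Hence the powers of $f$ form a denominator set in $\sH$ and in $\sB$, and $\bY_f$ is a weight $\sB$-module. A $W$-stable closed cone $T\subset\fh$ is the zero set of homogeneous invariants $f_i$ of positive degree, and the \v{C}ech complex
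\[
C_T(\bY)=\Big(\bigoplus_i\bY_{f_i}\to\bigoplus_{i<j}\bY_{f_if_j}\to\cdots\Big)
\]
is a complex of weight $\sB$-modules. Thus $\bY^T:=H^0C_T(\bY)$ is a weight $\sB$-module, and the elements of $\bY$ supported on $T$ form a $\sB$-submodule.

An $\cR$-module is \emph{pure of dimension} $d$ if it is finitely generated and all its associated primes have dimension $d$. If $\bY$ is such a module and $\dim T\leq d-2$, then $\bY^T$ is finitely generated, by Grothendieck's finiteness theorem \cite[Theorem~9.5.2]{BS}. Being an ideal transform, $\bY^T$ is then pure, has depth at least two along $T$, and contains $\bY$ with quotient supported on $T$.

\begin{Lemma}\label{l:pure}
Let $\bX$ be a chain whose weights are not bounded above. Then $d=\Dim\bX\geq1$, and $\bX_{\geq\mu}$ is pure of dimension $d$ for every weight $\mu$. If $d\geq2$, the weights are bounded below.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:B}, $\bX_{\geq\mu}=\cR\bX_\mu$. This module is finitely generated and infinite-dimensional, and $\bX/\bX_{\geq\mu}$ is supported at $0$. Suppose that a non-zero homogeneous element had support of dimension less than $d$. The elements supported on the $W$-saturation of that support would form a non-zero proper submodule, which is impossible. This gives purity and also $\bX\subset(\bX_{\geq\mu})^{\{0\}}$. The last module is finitely generated if $d\geq2$.
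\end{proof}

Let $J(\bY)_\mu$ be the space of $\sB$-linear maps $\psi\colon\sP\to\bY$ with $\psi(\sP_k)\subset\bY_{\mu+k}$ for all $k$. The rule $(a\psi)(b)=\psi(ba)$ makes $J(\bY)=\bigoplus J(\bY)_\mu$ a weight $\sH$-module. The functor $J$ is left exact, and for weight $\sH$-modules $L$ we have
\begin{equation}\label{e:adj}
\Hom_\sH(L,J(\bY))=\Hom_\sB(\overline L,\bY).
\end{equation}

\begin{Lemma}\label{l:kashiwara}
Suppose that a homogeneous $f\in\cR^W$ of positive degree acts invertibly on $\bY$. Then $J(\bY)_\mu\cong\prod_{j\geq0}\bY_{\mu-2j}$, with $q$ acting as the shift. In particular, evaluation at $1$ gives an exact sequence
\[
0\to J(\bY)_{\mu-2}\xrightarrow{\ q\ }J(\bY)_\mu\to\bY_\mu\to0 .
\]
\end{Lemma}

\begin{proof}
Put $g_i=(f\deg f)^{-1}\partial f/\partial x_i$ and $\xi=\frac12\sum g_iy_i$, an element of degree $-2$ of $\sH_f$. As $\sum g_ix_i=1$, we have $[\xi,q]=1$ and $y_j=2x_j\xi+\sum_ig_iM_{ij}$. Induction on the degree in $y$ gives $\sP_f=\sum_j\sB_f\xi^j$. The sum is direct, since $b\xi^jq=jb\xi^{j-1}$ for $b\in\sB_f$. The isomorphism is $\psi\mapsto(\psi(\xi^j)/j!)_j$.
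\end{proof}

\subsection{Formal solutions at an isotropic point}

Let $p\neq0$ be isotropic and let $F$ be a finite-dimensional $\sH_p$-module. Every flat of dimension at least two is $U_p$ for such a point, since its isotropic vectors are not covered by finitely many real hyperplanes. Let $I_p(F)$ be the sum of the eigenspaces of $h$ in $\hat I_p(F)$. It is a weight $\sH$-module.

\begin{Definition}
We define the $\sA$-modules
\[
P_\nu(p,F)=\overline{I_p(F)}_\nu\quad(\nu\in\C),\qquad Q_\nu(p,F)=\ker\big(\Delta^\nu\colon P_\nu(p,F)\to P_{-\nu}(p,F)\big)\quad(\nu\in\Z_{>0}).
\]
\end{Definition}

\begin{Lemma}\label{l:formal}
The operator $q$ is injective on $\hat I=\hat I_p(F)$, and $P_\nu(p,F)$ is the $\nu$-eigenspace of $h$ on $\hat I/q\hat I$. If $\dim U_p=2$, then $\dim P_\nu(p,F)=|Wp|\dim F$. If $\dim U_p=3$, then $\dim Q_\nu(p,F)=2\nu|Wp|\dim F$.
\end{Lemma}

\begin{proof}
Choose a linear form $\ell$ on $U=U_p$ with $\ell(p)=1$. Take formal coordinates at $p$ consisting of $r=\log\ell$, $u=q_U/\ell^2$, and a tuple $t$ of $\dim U-2$ functions homogeneous of degree zero. By \eqref{e:local}, $q$ is injective and $h$ is $\partial_r$ plus a matrix of power series. So every $h-\mu$ is surjective, and the snake lemma gives the claim about eigenspaces. Moreover, restriction to $r=0$ identifies $I_p(F)_\mu$ with $\tilde F[[u,t]]$, and $q$ with $u+q'$. Hence $\sum u^kf_k(t)\mapsto\sum(-q')^kf_k(t)$ identifies $P_\nu(p,F)$ with $\tilde F[[t]]$. This settles the case $\dim U=2$.

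Let $\dim U=3$. At $p$, the gradient of $t$ is orthogonal to $p$ and is not a multiple of $p$. Since $(U\cap p^\perp)/\C p$ is a non-degenerate line, the function $dt\cdot dt$ is a unit. Use $hf=\nu f$ to eliminate $\partial_r$. Then $\Delta^\nu$ becomes an operator of order $2\nu$ in $\partial_u$ and $\partial_t$, in which $\partial_t^{2\nu}$ has the scalar coefficient $(dt\cdot dt)^\nu$. Applying it to representatives independent of $u$, we see that $P_\nu\to P_{-\nu}$ is an ordinary differential operator of order $2\nu$ on $\tilde F[[t]]$ with invertible leading coefficient. Its kernel has dimension $2\nu\dim\tilde F$.
\end{proof}

\begin{Proposition}\label{p:embed}
Let $\bX$ be a chain whose weights are not bounded above. Then $\bX$ embeds in $\overline{I_p(F)}$ for some isotropic $p\neq0$ with $\dim U_p=\Dim\bX+1$ and some irreducible finite-dimensional $\sH_p$-module $F$.
\end{Proposition}

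\begin{proof}
Choose $p\neq0$ in $\Supp\bX$ with $|W_p|$ minimal. It is isotropic because $q$ kills $\bX$. Choose a homogeneous invariant $f$ of positive degree with $f(p)\neq0$, and let $\hat J$ be the completion of $J(\bX_f)$ at $Wp$. By Lemma~\ref{l:kashiwara}, $\overline{J(\bX_f)}=\bX_f$, which is finitely generated over $\cR_f$. Since $q$ vanishes on $Wp$, the module $\hat J$ is finitely generated over the completion of $\cR$, and $\hat J/q\hat J$ is the completion of $\bX_f$.

By Theorem~\ref{t:BE}, $\hat J=\hat I_p(F)$ for some $F\neq0$ in category $\cO$. Near $p$ we then have
\[
\Supp\bX=\{q=0\}\cap(\Supp F\times U_p).
\]
If $F$ were infinite-dimensional, the right side would have dimension at least $\dim U_p$ at $p$. It would then contain points near $p$ outside $U_p$, and these have smaller stabilizers. So $F$ is finite-dimensional, and purity gives $\Dim\bX=\dim U_p-1$.

The $\sB$-linear map $\bX\to\hat J/q\hat J$ is non-zero, hence injective. By the injectivity of $q$ in Lemma~\ref{l:formal}, the functor $F\mapsto\hat I_p(F)/q\hat I_p(F)$ is exact on finite-dimensional modules. We may therefore replace $F$ by one of its composition factors. By the same lemma, the image of $\bX$ lies in $\overline{I_p(F)}$.
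\end{proof}

\subsection{A Lefschetz theorem for chains}

\begin{Lemma}\label{l:extend}
Let $\bY$ be a weight $\sB$-module, finitely generated over $\cR$, with $\bY=\bY^{\{0\}}$. Then $L=J(\bY)$ lies in $\cO$, the operator $q$ is injective on $L$, and $\overline L\to\bY$ is injective. If $H^1C_{\{0\}}(\bY)$ is finite-dimensional, this map is surjective in all sufficiently large weights.
\end{Lemma}

\begin{proof}
An element of $L_\mu$ is determined by its values on the monomials in $y$. So the weight spaces of $L$ are finite-dimensional and its weights are bounded below. Every non-zero subquotient contains a vector killed by all $y_i$, of weight $\phi(\tau)$ for some $\tau$. Thus $L$ has finite length and lies in $\cO$.

Put $C=C_{\{0\}}(\bY)$ and $L^1=H^1J(C)$. Lemma~\ref{l:kashiwara} gives a short exact sequence of complexes $0\to J(C)\xrightarrow{q}J(C)\to C\to0$, and so an exact sequence
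\[
0\to L_{\nu-2}\xrightarrow{\ q\ }L_\nu\to\bY_\nu\to L^1_{\nu-2}\xrightarrow{\ q\ }L^1_\nu .
\]
It remains to show that the last map is injective for large $\nu$.

Suppose that $H^1C$ vanishes in all weights $\leq\mu$. A $1$-cocycle of $J(C)$ of weight $\mu$ is then a coboundary plus $q$ times a cocycle of weight $\mu-2$. Iterating gives a series that converges in the product of Lemma~\ref{l:kashiwara}, so the cocycle is a coboundary. Hence the weights of the $\sH$-module $L^1$ are bounded below. A non-zero vector of $L^1_{\nu-2}$ killed by $q$ thus generates a finite-dimensional $\mathfrak{sl}(2)$-module, in which the lowest eigenvalue of $h$ is $-\nu$. This is impossible for large $\nu$.
\end{proof}

\begin{Theorem}\label{t:lefschetz}
Let $d\geq3$. If $\Dim L_c(\tau)=d+1$, then $\overline{L_c(\tau)}$ has exactly one composition factor $\bK(\tau)$ with $\Dim\bK(\tau)=d$, counted with multiplicity. The map $\tau\mapsto\bK(\tau)$ is a bijection from the set of such $\tau$ onto the set of isomorphism classes of chains $\bX$ with $\Dim\bX=d$.
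\end{Theorem}

\begin{proof}
Write $\mult$ for the coefficient of degree $d-1$ in the Hilbert polynomial. Let $\bY$ be a weight $\sB$-module, pure of dimension $d$. By Lemma~\ref{l:extend}, $q$ is injective on each submodule $L\subset J(\bY^{\{0\}})$, so $\dim L_\mu=\sum_j\dim\overline L_{\mu-2j}$. Comparing the growth of $L$ with that of $J(\bY^{\{0\}})$ gives
\begin{equation}\label{e:mult}
\mult\overline L\leq\mult\bY^{\{0\}}=\mult\bY.
\end{equation}

Now let $L=L_c(\tau)$. Among the quotients of $\overline L$ with $d$-dimensional support choose one, $\bY$, of minimal length. If $\bX\subset\bY$ is an irreducible submodule, then $\Dim\bY/\bX<d$, and so $\Dim\bX=d$. Thus $\bY$ has no non-zero submodule with smaller support dimension, and it is pure. By \eqref{e:adj}, $L$ embeds in $J(\bY^{\{0\}})$. So \eqref{e:mult} gives $\mult\overline L=\mult\bX$, which proves the first claim.

Suppose that non-isomorphic $L_1$, $L_2$ give the same $\bX$, inside $\bY_1$ and $\bY_2$. Let $\bY$ be the pushout of $\bY_1\leftarrow\bX\to\bY_2$, modulo its largest submodule with support of dimension less than $d$. Then $L_1\oplus L_2$ embeds in $J(\bY^{\{0\}})$, and \eqref{e:mult} gives $2\mult\bX\leq\mult\bX$. This contradiction proves injectivity.

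Finally, let $\bX$ be a chain with $\Dim\bX=d$. Its weights are not bounded above, since otherwise it would be supported at $0$. So it is pure, by Lemma~\ref{l:pure}. By local duality, a prime $\fp$ of dimension $k$ lies in the support of $\Ext_\cR^{n-2}(\bX,\cR)$ if and only if $H_\fp^{2-k}(\bX_\fp)\neq0$. Purity excludes $k\geq2$. So this support, together with $0$, is a $W$-stable cone $T$ of dimension at most $1\leq d-2$. The module $\bY=\bX^T$ is finitely generated, agrees with $\bX$ off $T$, and has depth at least two along $T$. Hence $\bY=\bY^{\{0\}}$, and the same criterion shows that the graded module $\Ext_\cR^{n-2}(\bY,\cR)$ is supported at $0$. Its dual $H^2_{\{0\}}(\bY)=H^1C_{\{0\}}(\bY)$ is therefore finite-dimensional.

By Lemma~\ref{l:extend}, the submodule $\overline{J(\bY)}$ of $\bY$ meets $\bX$, and so contains it. As $L\mapsto\overline L$ is right exact, $\bX$ is a composition factor of $\overline{L_c(\tau)}$ for some composition factor $L_c(\tau)$ of $J(\bY)$. Since $\Dim J(\bY)=d+1$ and $q$ is injective on $L_c(\tau)$, we have $\Dim L_c(\tau)=d+1$.
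\end{proof}

\begin{Theorem}\label{t:class}
For every $W$ and $c$, the irreducible finite-dimensional $\sA$-modules are exactly the modules of the following three, possibly overlapping, kinds:
\begin{enumerate}
\item[\rm(I)] the composition factors of $\overline{M_c(\tau)}_\nu$, where $\tau\in\operatorname{Irr}W$ and $\nu\in\phi(\tau)+\Z_{\geq0}$;
\item[\rm(II)] the irreducible submodules of $P_\nu(p,F)$, where $\dim U_p=2$ and $\nu\in\C$;
\item[\rm(III)] the irreducible submodules of $Q_\nu(p,F)$, where $\dim U_p=3$ and $\nu\in\Z_{>0}$.
\end{enumerate}
Here $p\neq0$ is isotropic and $F$ is an irreducible finite-dimensional $\sH_p$-module. In each case $\nu$ is a parameter of the module.
\end{Theorem}

\begin{proof}
The listed modules are finite-dimensional by Lemma~\ref{l:formal}, and have parameter $\nu$ by \eqref{e:Brel}. Conversely, write an irreducible finite-dimensional module as $\bX_\nu$ for a chain $\bX$. We are free to replace $(\bX,\nu)$ by $(\bX^\omega,-\nu)$. If $\bX$ is finite-dimensional, Lemma~\ref{l:lowest} gives (I). Otherwise we may assume that its weights are not bounded above. Put $d=\Dim\bX$.

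If $d\geq3$, Theorem~\ref{t:lefschetz} gives (I). If $d=1$, Proposition~\ref{p:embed} gives (II). If $d=2$, then $\bX$ has a lowest weight by Lemma~\ref{l:pure}, and Lemma~\ref{l:lowest} gives (I) unless this weight is $1$. In that case $\nu\in\Z_{>0}$, and $\bX\subset\overline{I_p(F)}$ with $\dim U_p=3$. For $v\in\bX_\nu$ we have $z_i^\nu v\in\bX_0=0$, so $x_i^\nu\Delta^\nu v=0$ for all $i$ by Lemma~\ref{l:GJMS}. The $x_i^\nu$ generate the unit ideal in the completion at $Wp$. Hence $\Delta^\nu v=0$, which gives (III).
\end{proof}

\section{Vogan's conjecture and Dirac cohomology}\label{s:Vogan}

\subsection{The Dirac spectrum}

Put $\Sigma(W,c)=\{\pm(m+\phi(\tau))\mid m\in\Z_{\geq0},\ \tau\in\operatorname{Irr}W\}$.

\begin{Theorem}\label{t:Vogan}
For every $W$ and $c$,
\[
\Sp(W,c)=\begin{cases}
\C&\text{if there is a cuspidal flat of dimension }2,\\
\Sigma(W,c)\cup(\Z\setminus\{0\})&\text{if there is one of dimension }3\text{ and none of dimension }2,\\
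\Sigma(W,c)&\text{otherwise.}
\end{cases}
\]
If $X$ is irreducible and either finite-dimensional or unitary, then $\Omega$ acts on it by $\nu^2-1$ with $\nu\in\Sp(W,c)$. If moreover an irreducible $\tilde W$-module $\tilde\tau$ occurs in $H(X,C)$, then $\tilde\tau(C)=\pm\nu\in\Sp(W,c)$.
\end{Theorem}

\begin{proof}
The modules $\overline{M_c(\tau)}_\nu$, $P_\nu(p,F)$ and $Q_\nu(p,F)$ of Theorem~\ref{t:class} are all non-zero, which gives the formula. Unitary modules are covered by Theorem~\ref{t:unitary}. On the $\tilde\tau$-isotypic part of $\ker\fD_C$ we have $\fD_0=-\tilde\tau(C)$, so the last claim follows from \eqref{e:dirac}, as in \cite{CD}.
\end{proof}

\subsection{Regular parameters}

For the rest of this section let $n\geq4$ and let $c$ be regular. By Theorem~\ref{t:BE}, $\fh$ is the only cuspidal flat. Write $L=M_c(\tau)=L_c(\tau)$ and $\cH_\nu=L_\nu\cap\ker\Delta$.

\begin{Definition}
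For $m\in\Z_{\geq0}$ and $\nu=m+\phi(\tau)$, the \emph{harmonic module} $X(\tau,m)$ is the image of $\cH_\nu$ in $\overline L_\nu$.
\end{Definition}

\begin{Lemma}\label{l:harm}
If $\nu\notin\Z_{>0}$ or $L_{-\nu}=0$, then $L_\nu=\cH_\nu\oplus qL_{\nu-2}$, so that $X(\tau,m)=\overline L_\nu$. If $\nu\in\Z_{>0}$, there is an exact sequence
\[
0\to X(\tau,m)\to\overline L_\nu\xrightarrow{\ \Delta^\nu\ }\overline L_{-\nu}\to0.
\]
In all cases $X(\tau,m)\neq0$.
\end{Lemma}

\begin{proof}
On $q^jL_{\nu-2j}/q^{j+1}L_{\nu-2j-2}$ the element $\Omega+1$ acts by $(\nu-2j)^2$. For $j\geq1$ this equals $\nu^2$ only if $j=\nu$. In the first case, therefore, $\Omega+1-\nu^2=-q\Delta$ maps $L_\nu$ into $qL_{\nu-2}$ and is invertible there. This gives the decomposition.

Let $\nu\in\Z_{>0}$. We know that $\Delta^\nu$ is surjective and kills $X(\tau,m)$. Represent an element of its kernel by a generalized $\nu^2$-eigenvector $v$ of $\Omega+1$. Then $\Delta^\nu v\in qL_{-\nu-2}$, where $\nu^2$ is not an eigenvalue, so $\Delta^\nu v=0$. In the identity
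\[
q^\nu\Delta^\nu=\prod_{j=0}^{\nu-1}\big((h-2j)^2-\Omega-1\big)
\]
the factors with $j\geq1$ are invertible on the generalized eigenspace in $L_\nu$. Hence $q\Delta v=0$ and $v\in\cH_\nu$. Finally, $\dim\overline L_\nu>\dim\overline L_{-\nu}$.
\end{proof}

\begin{Theorem}\label{t:regular}
Let $n\geq4$ and let $c$ be regular. Then $(\tau,m)\mapsto X(\tau,m)$ is a bijection from $\operatorname{Irr}W\times\Z_{\geq0}$ onto the set of isomorphism classes of irreducible finite-dimensional $\sA$-modules.
\end{Theorem}

\begin{proof}
Let $\mu$ be the lowest weight of a non-zero $\sB$-submodule of $\overline L$. Suppose that $\phi(\tau)\notin\Z_{\leq0}$ or $\mu\in\Z_{\leq0}$. The decomposition of Lemma~\ref{l:harm} then holds in weights $\mu$ and $\mu-1$. If $v$ is a harmonic representative of a lowest weight vector, then $z_iv=2(\mu-1)y_iv$ is harmonic and lies in $qL$, so it is zero. Thus either all $y_i$ kill $v$, or $\mu=1$. In both cases $\mu=\phi(\tau)$, by the irreducibility of $L$ and by our assumption, respectively. So the submodule is $\overline L$.

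It follows that $\overline L=\bL(\tau)=\bK(\tau)$ if $\phi(\tau)\notin\Z_{\leq0}$. If $\phi(\tau)\in\Z_{\leq0}$, the proper submodules of $\overline L$ are those with only positive weights. The largest one, $\bK$, has $\bK_\nu=\{v\mid\sB_{-\nu}v=0\}$ for $\nu>0$. No non-zero element of $\overline L=\cR/(q)\otimes\tau$ is supported at $0$, so Lemma~\ref{l:GJMS} gives $\bK_\nu=\ker\Delta^\nu$. Hence $\bL(\tau)=\overline L/\bK$ is finite-dimensional. It has the weight $0$, so it is isomorphic to its reflection by Proposition~\ref{p:chains}.

By Lemma~\ref{l:lowest}, every finite-dimensional chain therefore has the weight $0$, and none is a composition factor of $\bK$. By Proposition~\ref{p:embed}, every chain $\bX$ with weights not bounded above has $\Dim\bX=n-1$. Theorem~\ref{t:lefschetz} now gives $\bK=\bK(\tau)$.

Thus the chains are, without repetition, the $\bK(\tau)$, their reflections, and the $\bL(\tau)\cong\bL(\tau)^\omega$ with $\phi(\tau)\in\Z_{\leq0}$. By Proposition~\ref{p:chains}, the irreducible finite-dimensional modules are listed without repetition by the non-zero weight spaces of the $\bK(\tau)$, together with those of weight $\leq0$ of these $\bL(\tau)$. By Lemma~\ref{l:harm}, these are the $X(\tau,m)$.
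\end{proof}

\subsection{Dirac cohomology}

Let $\sgn$ be the sign character of $W$, pulled back to $\tilde W$. The injective operator $\ux$ on $L\otimes S$ anticommutes with $\rho(\tilde s_\alpha)$. So its cokernel in degree $k$ has the class
\[
\cM_k=\tau\otimes S\otimes\big(\mathrm{Sym}^k\fh^*-\sgn\otimes\mathrm{Sym}^{k-1}\fh^*\big)
\]
in the representation ring of $\tilde W$, which is zero for $k<0$. Given $\nu=m+\phi(\tau)$, put $m'=m-2\nu$ if $\nu\in\Z_{\geq0}$ and $m'=-1$ otherwise. Define
\[
E^+=\cM_m-\sgn\otimes\cM_{m'-1},\qquad E^-=\begin{cases}\sgn\otimes\cM_{m-1}-\cM_{m'}&\text{if }\nu\neq0,\\0&\text{if }\nu=0.\end{cases}
\]

\begin{Theorem}\label{t:cohomology}
Let $n\geq4$, let $c$ be regular and let $X=X(\tau,m)$. The classes $E^\pm$ are those of $\tilde W$-modules, $E^+\neq0$, and for every central $C\in\C\tilde W$,
\[
H(X,C)\cong\ker\big(C-\nu\mid E^+\big)\oplus\ker\big(C+\nu\mid E^-\big).
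\]
\end{Theorem}

\begin{proof}
The image $V$ of $\ux$ in $\overline L_\nu\otimes S$ has class $\sgn\otimes\cM_{m-1}$, and the quotient by $V$ has class $\cM_m$. By \eqref{e:dirac}, $\fD_0$ acts by $-\nu$ on the quotient. It acts by $\nu$ on $V$, because $\ux\,\uD\,\ux u=2\nu\ux u-q\uD u$ for $u\in L_{\nu-1}\otimes S$.

Let $\nu\neq0$. Then $\fD_0$ is diagonalizable and we have just found its eigenspaces on $\overline L_\nu\otimes S$. If $\nu\in\Z_{>0}$, do the same for $\overline L_{-\nu}$ and subtract, using Lemma~\ref{l:harm}. In all cases the $(\mp\nu)$-eigenspace of $\fD_0$ on $X\otimes S$ is $E^\pm$, and the formula follows.

Let $\nu=0$. Then $X=\overline L_0$ and $\fD_0=\ux\,\uD$ has square zero. Since $\uD^2=\Delta$ is surjective, $\im\fD_0=V$. So $H(X,0)=\cM_m-\sgn\otimes\cM_{m-1}=E^+$. On an isotypic component, $\fD_C$ equals $\fD_0$ if $C$ acts by zero, and is invertible otherwise. This gives the formula again.

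Finally, $\dim\cM_k=\dim\tau\cdot\dim S\cdot\binom{k+n-2}{n-2}$ is strictly increasing for $k\geq0$, so $E^+\neq0$.
\end{proof}

\section{The unitary dual and examples}

Let $n\geq4$ and let $c$ be real and regular. Then $L=M_c(\tau)$ has a non-degenerate $W$-invariant Hermitian form, positive on $\tau$, for which $x_i$ is adjoint to $y_i$. Its signature characters have been studied in \cite{SA,Ve}. We compute them using the deformed de Rham complex of \cite{DO}.

For $\sigma\in\operatorname{Irr}W$ let $\epsilon(m,\sigma)=1$ if $m+\phi(\tau)\geq\phi(\sigma)$, and $\epsilon(m,\sigma)=-1$ otherwise. Define virtual characters $s_m$ of $W$ and integers $a_m$, all zero for $m<0$, by $s_0=\tau$ and
\begin{gather}
\sum_{k=0}^n(-\epsilon(m,\sigma))^k\,[s_{m-k}\otimes\wedge^k\fh^*:\sigma]=0\qquad(m\geq1,\ \sigma\in\operatorname{Irr}W),\label{e:rec1}\\
\dim s_m=\sum_{j\geq0}\operatorname{sign}\Big(\prod_{i=1}^j(m+\phi(\tau)-2j+i)\Big)\,a_{m-2j},\label{e:rec2}
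\end{gather}
where $\operatorname{sign}0=0$. Both systems are unitriangular.

\begin{Theorem}\label{t:dual}
Let $n\geq4$ and let $c$ be real and regular. The irreducible unitary $\sA$-modules are exactly the $X(\tau,m)$ with $|a_m|=\dim X(\tau,m)$.
\end{Theorem}

\begin{proof}
Put $\nu=m+\phi(\tau)$. Since $\cH_\nu=(qL_{\nu-2})^\perp$, the module $X(\tau,m)$ is the quotient of $\cH_\nu$ by the radical of the form. An invariant Hermitian form on an irreducible finite-dimensional module is unique up to a real scalar. By Theorems~\ref{t:unitary} and~\ref{t:regular}, it suffices to show that $a_m$ is the signature of $\cH_\nu$, that is, its positive index minus its negative index.

We first show that $s_m$ is the signature character of $L_\nu$. On the spaces $K^k=L_{\nu-k}\otimes\wedge^k\fh^*$ consider the adjoint differentials $\mathrm d=\sum y_i\otimes\varepsilon_i$ and $\mathrm d^*=\sum x_i\otimes\iota_i$, where $\varepsilon_i$ and $\iota_i$ are exterior multiplication and contraction. On $K^k$ we have
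\[
\mathrm d\mathrm d^*+\mathrm d^*\mathrm d=\bx\cdot\by+\sum_{i,j}S_{ij}\otimes\varepsilon_i\iota_j=\bx\cdot\by+k+\sum_{\alpha>0}c_\alpha s_\alpha\otimes(1-s_\alpha).
\]
This is the scalar $\nu-\phi(\sigma)$ on the $\sigma$-isotypic part for the diagonal action. If the scalar is non-zero, that part is the orthogonal sum of $\im\mathrm d^*$ and $\im\mathrm d$. Moreover $\mathrm d$ maps the first isomorphically onto the second, multiplying the form by the scalar. So the signature characters satisfy \eqref{e:rec1}, as the sum telescopes. If the scalar is zero, replace $c$ by $tc$ with $t<1$ close to $1$. The signature characters in degrees at most $m$ do not change, and the scalar becomes $m(1-t)>0$. So \eqref{e:rec1} holds in this case too.

By the proof of Lemma~\ref{l:harm}, the self-adjoint operator $\Omega$ on $L_\nu$ has real eigenvalues and Jordan blocks of size at most two. Hence the sum $V$ of its eigenspaces contains $V^\perp$, and has the same signature as $L_\nu$. Write an eigenvector as $q^ju$ with $u\notin qL$. Then $\Omega+1$ acts on $u$ by $h^2$, so $u$ is harmonic. Thus $V=\sum_jq^j\cH_{\nu-2j}$. The summands are mutually orthogonal, and on the $j$th one
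\[
(q^ju,q^ju')=4^jj!\prod_{i=1}^j(\nu-2j+i)\cdot(u,u').
\]
Pulling the form back along the surjection $\bigoplus_j\cH_{\nu-2j}\to V$ preserves the signature. So the signatures of the $\cH_\nu$ satisfy \eqref{e:rec2}.
\end{proof}

\begin{Example}
Let $n\geq4$ and let $c$ be real and close enough to $0$ that the forms on all standard modules are positive definite. This is the setting of \cite{CiD} and \cite[Example~5.7]{CD}. The spaces of Dunkl harmonics considered there are pairwise non-isomorphic, and they exhaust both the irreducible unitary and the irreducible finite-dimensional modules.
\end{Example}

\begin{Example}
Let $W=S_n$ act on $\mathbb R^n$. For $k\geq2$, the Cherednik algebra of $S_k$ on $\C^{k-1}$ has a non-zero finite-dimensional module exactly when $c$ is rational with denominator $k$ \cite{BEG}. So if $c$ has denominator $k$ with $2\leq k\leq n$, the cuspidal flats have dimensions $n-j(k-1)$ for $0\leq j\leq n/k$. For all other $c$, only $\fh$ is cuspidal.

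For $S_5$, Theorem~\ref{t:Vogan} gives $\Sp=\C$ if $c$ has denominator $4$, $\Sp=\Sigma\cup(\Z\setminus\{0\})$ if it has denominator $2$ or $3$, and $\Sp=\Sigma$ otherwise. For denominator $4$ the set $\Sigma\cup\Z$ is countable, while for denominator $3$ the set $\Sigma\subset\frac12+\frac13\Z$ contains no integer. So neither (II) nor (III) can be omitted from Theorem~\ref{t:class}.
\end{Example}

\end{document}
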